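\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[Wave action and the Raman instability]{Wave action and the Raman instability in the two-fluid Euler-Maxwell system: a short proof}
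\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dumas, Lu and Texier on the instability of the Zakharov WKB approximation to the two-fluid Euler-Maxwell system. A perturbation of size $\e^K$ reaches size $\e^{K'}$ at time $(K-K')\gamma^{-1}\sqrt\e\,|\ln\e|$, where $\gamma$ is the backward Raman growth rate. The main step is an upper bound with rate $\gamma$ for the linearized equations, which we draw from a single quadratic form, the wave action. The proof uses Fourier multipliers and energy estimates only, and requires no transverse decay of the laser amplitude.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An intense light wave in a plasma can decay into a backscattered light wave and an electron plasma wave. Dumas, Lu and Texier \cite{DLT} proved that this mechanism, the Raman instability, ruins the Zakharov approximation to the two-fluid Euler-Maxwell system in time $O(\sqrt\e\,|\ln\e|)$, where $\e$ is the wavelength. They also found the rate of amplification.

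Their argument goes through two pseudo-differential normal forms, a study of nine families of resonances in $\R^3$ and of their intersections, a parametrix whose symbol solves a partial differential equation, and parallel estimates in Sobolev and Wiener norms.

We prove their theorem here with Fourier multipliers and energy estimates. \emph{The only resonant set that we need to describe consists of two points, and the optimal rate comes from one quadratic form.} No result of \cite{DLT} is used in the proof.

\subsection{The Euler-Maxwell system}

The unknown $u=(B,E,v_e,n_e,v_i,n_i)\in\R^{14}$ depends on $t\ge0$ and $(x,y)\in\R\times\R^2$. In the scaling of \cite{T1,DLT}, it solves
\[
\mathrm{(EM)}\quad\left\{
\begin{aligned}
&\p_tB+\nabla\times E=0,\qquad
\p_tE-\nabla\times B=\frac1\e e^{\sqrt\e n_e}v_e-\frac1{\theta\sqrt\e}e^{\sqrt\e n_i}v_i,\\
&\p_tv_e+\theta\sqrt\e\,(v_e\cdot\nabla)v_e+\theta\nabla n_e=-\frac1\e\big(E+\theta\sqrt\e\,v_e\times B\big),\\
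&\p_tn_e+\theta\nabla\cdot v_e+\theta\sqrt\e\,v_e\cdot\nabla n_e=0,\\
&\p_tv_i+\e(v_i\cdot\nabla)v_i+\alpha^2\sqrt\e\,\nabla n_i=\frac1{\theta\sqrt\e}\big(E+\e v_i\times B\big),\\
&\p_tn_i+\sqrt\e\,\nabla\cdot v_i+\e v_i\cdot\nabla n_i=0.
\end{aligned}\right.
\]
The parameters $0<\theta<1$ and $\alpha>0$ (denoted $\theta_e$ and $\alpha_{ie}$ in \cite{DLT}) are fixed, and $\e\to0$. Light waves and electron plasma waves have the respective dispersion relations
\[
\lambda_1(\xi)=(1+\xi^2)^{1/2},\qquad \lambda_2(\xi)=(1+\theta^2\xi^2)^{1/2}.
\]
We set $e_1=(1,0,0)$ and split vectors as $v=v_1e_1+v_\perp$. The dot product is bilinear on $\C^3$.

\subsection{The WKB solution}

The incident wave has wavenumber $k\neq0$ and frequency $\omega=\lambda_1(k)$. We record the properties of the approximate solution that will be used.

\begin{defi}\label{def:wkb}
A \emph{WKB solution of order $K$ and regularity $s$} is a family
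\[
u_a(t,x,y)=\mathbf u_a\Big(t,x,\frac y{\sqrt\e},\frac{kx-\omega t}\e\Big),
\]
where the real profiles $\mathbf u_a(t,x,Y,\varphi)$ depend on $\e$, are bounded in $C^1([0,T_a];H^{s+3}(\R^3\times\T))$ for some $T_a>0$, and have the following properties.
\begin{enumerate}
\item In $H^{s+3}$ we have $\mathbf u_a(0)=ae^{i\varphi}+\bar ae^{-i\varphi}+O(\sqrt\e)$, with the polarization
\[
a=(ik\,e_1\times g,\ i\omega g,\ g,\ 0,\ 0,\ 0),\qquad g\in H^{s+3}(\R^3_{x,Y};\C^3),\quad g\cdot e_1=0.
\]
\item If in (EM) we replace $u$ with $\mathbf u_a$, and $\p_t,\p_x,\nabla_y$ with $\p_t-\e^{-1}\omega\p_\varphi$, $\p_x+\e^{-1}k\p_\varphi$, $\e^{-1/2}\nabla_Y$, the error is $O(\e^K)$ in $C^0([0,T_a];H^s(\R^3\times\T))$.
\end{enumerate}
\end{defi}

The Zakharov approximation was constructed by Texier \cite{T1}; it relies on the local existence theorem of \cite{LPS} and is recalled in \cite[Sections 1.2, 2.3 and 19]{DLT}. Its profile is a finite sum $\sum\e^{j/2}\mathbf u_j$ of trigonometric polynomials in $\varphi$, chosen so as to cancel the error in (2) up to any prescribed power of $\e$. Given $K$ and $s$, it satisfies Definition \ref{def:wkb} as soon as the polarized amplitude $a$ belongs to $H^{s_a}$ with $s_a$ large enough. As in \cite{DLT}, this solution is the given object whose stability is in question.

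\subsubsection*{Background} WKB solutions of such a large amplitude exist because of transparency, in the sense of Joly, M\'etivier and Rauch \cite{JMR2}. For $k=0$, and in another scaling, Texier \cite{T2} proved that the Zakharov approximation is stable. For semilinear systems, Lu and Texier \cite{LT} showed that the stability of WKB solutions is decided by the sign of an index attached to the resonances. The article \cite{DLT} adapts their symbolic flow method to (EM), which is quasilinear, and to amplitudes that vary on the transverse scale $\sqrt\e$.

\subsection{Main result}

We assume throughout that
\begin{equation}\label{hyp}
1+\lambda_2(k)<\omega .
\end{equation}
The Raman phase and the associated coupling coefficient are
\begin{equation}\label{Phi}
\Phi(\xi)=\lambda_1(\xi-k)+\lambda_2(\xi)-\omega,\qquad
\sigma(\xi)=\frac{\theta|\xi|}{2\sqrt{\lambda_1(\xi-k)\lambda_2(\xi)}}.
\end{equation}
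The function $\Phi$ is strictly convex and tends to $+\infty$ at infinity. Since $\Phi(0)=1$ and $\Phi(k)<0$, it has exactly two zeros. They are simple and have the sign of $k$. We denote by $\xi_0$ the one with $|\xi_0|>|k|$, which corresponds to backscattering, and we let
\begin{equation}\label{gamma}
\gamma=\sigma(\xi_0)\,\|g\|_{L^\infty}.
\end{equation}
Let $\vec f\in\R^{14}$ be the vector whose only non-zero component is $v_e=e_1$. We consider the datum
\begin{equation}\label{datum}
u(0,x,y)=u_a(0,x,y)+\e^K\cos\Big(\frac{\xi_0x}\e\Big)\,\phi\Big(x,\frac y{\sqrt\e}\Big)\vec f .
\end{equation}
Only the electronic velocity is perturbed, so the divergence constraints are not affected.

\begin{theo}\label{th}
Assume \eqref{hyp}, and let $K>K'>0$. There is $s_0=s_0(K,K',k,\theta)$ such that the following holds for all integers $s\ge s_0$. Let $u_a$ be a WKB solution of order $K$ and regularity $s$, with $g\not\equiv0$. Let $\phi\in C_c^\infty(\R^3;\R)$ satisfy $\phi(x_0,Y_0)>4$ at some point $(x_0,Y_0)$ where $|g|$ is maximal. Set
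\[
T=\frac{K-K'}\gamma,\qquad T(\e)=T\sqrt\e\,|\ln\e|.
\]
Then, for $\e$ small enough, the problem {\rm(EM)}--\eqref{datum} has a unique solution $u\in C^0([0,T(\e)];H^{s-2}(\R^3))$, and
\[
\|(u-u_a)(T(\e))\|_{L^\infty}\ge\e^{K'} .
\]
Moreover, $\|(u-u_a)(t)\|_{L^\infty}\le C\e^Ke^{\gamma t/\sqrt\e}$ on $[0,T(\e)]$, with $C$ independent of $\e$ and $t$. If $u_a(0)$ belongs to every $H^l$, then $u\in C^0([0,T(\e)];H^l)$ for every $l$.
\end{theo}

This contains Theorems 1 and 2 of \cite{DLT}. Indeed, given $k_{max}>k_{min}>\sqrt3$, condition \eqref{hyp} holds for all $|k|\in[k_{min},k_{max}]$ once $\theta$ is small. The perturbation in \eqref{datum} has the form prescribed there, with $\vec e_0=0$ and $\vec f_0=\vec f$. The rate \eqref{gamma} is their optimal rate.\footnote{In \cite[Section 21]{DLT} the optimal rate is $\|g\|_{L^\infty}$ times the square root of a trace, evaluated at the frequency $-\xi_0$. The scalar products computed in Section 21.5 there and the norms $|e_\parallel|^2=2$, $|e_\perp|^2=2\lambda_1^2$ of Section 21.3 give the value $\sigma(\xi_0)^2$ for this trace. The closed formula printed in Section 21.5 has $\lambda_2^3$ in place of $\lambda_2$, which appears to be a misprint.} It is also the classical Raman rate \cite[Chapter 7]{Kr}. Their transverse decay assumption (a3) is not needed here.

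\subsection{Overview of the proof}\label{sec:overview}

Let $\tau=t/\sqrt\e$. There are three ingredients.

\smallskip
\emph{A rough bound makes derivative losses harmless.} We treat the phases $kx/\e$ and $\xi_0x/\e$ as independent periodic variables, as is customary in nonlinear geometric optics \cite{JMR1}. Sobolev norms then control $L^\infty$ uniformly in $\e$. The usual energy estimate bounds the $H^s$ norm of the perturbation with a rate $\Gamma>\gamma$ that does not depend on $s$. By interpolation with a large $s$, an $L^2$ estimate may then lose a fixed number of derivatives, provided that it gains a power of $\e$. In particular, convection and transverse derivatives become small perturbations, and only frequencies parallel to the beam matter. The rough bound, the cancellation in the convection on which it rests, and the idea of using it to absorb derivative losses come from \cite[Sections 2, 6 and 14]{DLT}.

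\smallskip
\emph{The amplified wave is explicit.} It is given by the textbook three-wave computation \cite{Kr}, with one corrector. The comparison of an exact solution with a growing approximate one follows the pattern of Guo and Strauss \cite{GS} and Grenier \cite{Gr}.

\smallskip
\emph{The wave action grows at most at the Raman rate.} This is the step that replaces the symbolic flow. The wave action is the energy of each mode divided by its frequency. Interactions at a difference of frequencies conserve it, as in the Manley-Rowe relations \cite{MR}. They therefore drop out of its time derivative, whether they are resonant or not. We define the action through a function of the full hyperbolic operator, so that transverse derivatives and the linear ion terms drop out as well. What is left oscillates at sums of frequencies. Away from the two zeros of $\Phi$ we remove it by correcting the functional, a scalar form of the normal form method \cite{Sh,HITW}. Near these zeros the Cauchy-Schwarz inequality gives the constant $\gamma$.

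\subsection{Plan}

Section \ref{sec:pert} sets up the perturbation equations and Section \ref{sec:char} describes the linearized operator. The three ingredients above occupy Sections \ref{sec:rough}, \ref{sec:wave} and \ref{sec:action}. They are put together in Section \ref{sec:end}.

\section{The perturbation equations}\label{sec:pert}

\subsection{Conventions}\label{sec:conv}

We set
\[
\delta=\sqrt\e,\qquad \kappa=\min(1/4,K'),\qquad \rho=\e^\kappa,
\]
so that $\delta\le\sqrt\delta\le\rho$ and $\e^{K'}\le\rho$. The rescaled time $\tau=t/\delta$ always ranges over an interval $[0,\tau_*]$ with $\tau_*\le T|\ln\e|$. Thus $\e^Ke^{\gamma\tau}\le\e^{K'}$.

From now on, $A\lesssim A'$ and $A=O(A')$ mean that $|A|\le C|\ln\e|^CA'$ for small $\e$. Constants $C$ are independent of $\e$, $\tau$ and $\tau_*$. In particular $1+\tau\lesssim1$.

Functions are defined on $\R^3_{x,Y}\times\T^2_z$, where $\T=\R/2\pi\Z$ carries its normalized measure. We write $(\cdot,\cdot)$ for the $L^2$ product and $\|W\|_l^2=\sum_{|\beta|\le l}\|\p^\beta W\|_{L^2}^2$, with derivatives in $(x,Y,z)$. The norm $\|\cdot\|_4$ controls the $W^{1,\infty}$ norm. We assume $s\ge8$.

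We use two classical tools, for which we refer to \cite[Chapter 2]{Ma}; the proofs are the same on $\R^3\times\T^2$ as on $\R^d$. The first is the local theory of quasilinear symmetric hyperbolic systems in dimension $d$. A datum in $H^l$, with $l>1+d/2$, generates a unique maximal solution in $C^0H^l\cap C^1H^{l-1}$, which can be continued as long as its $W^{1,\infty}$ norm stays bounded. The second is the set of Moser inequalities: for $|\beta|\le l$ and smooth $G$ with $G(0)=0$,
\begin{equation}\label{moser}
\begin{gathered}
\|fh\|_l\le C\big(\|f\|_{L^\infty}\|h\|_l+\|f\|_l\|h\|_{L^\infty}\big),\qquad
\|G(f)\|_l\le C(\|f\|_{L^\infty})\|f\|_l,\\
\|[\p^\beta,f]h\|_0\le C\big(\|\nabla f\|_{L^\infty}\|h\|_{l-1}+\|f\|_l\|h\|_{L^\infty}\big).
\end{gathered}
\end{equation}

\subsection{Profiles}

We write $v=v_e$ and $n=n_e$, and replace the unknown $n_i$ with $m=\alpha n_i$. We look for $u$ in the form
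\begin{equation}\label{trace}
u(t,x,y)=U\Big(\frac t\delta,\,x,\,\frac y\delta,\,\frac{kx}\e,\,\frac{\xi_0x}\e\Big),\qquad U(\tau,x,Y,z_1,z_2)=(B,E,v,n,v_i,m).
\end{equation}
The operator $\e\nabla$ becomes
\[
D=(X+\delta^2\p_x)\,e_1+\delta\nabla_Y,\qquad X=k\p_{z_1}+\xi_0\p_{z_2},\qquad \nabla_Y=(0,\p_{Y_1},\p_{Y_2}).
\]
Hence $u$ solves (EM) if $U$ solves the symmetric hyperbolic system
\begin{equation}\label{profile}
\p_\tau U+\frac1\delta\cA U+\cT(U)U=\cQ(U,U)+\delta\cF(U).
\end{equation}
Here $\cA$ is the skew-adjoint operator with constant coefficients
\[
\cA U=\Big(D\times E,\ -D\times B-v+\frac\delta\theta v_i,\ E+\theta Dn,\ \theta D\cdot v,\ \delta\alpha Dm-\frac\delta\theta E,\ \delta\alpha D\cdot v_i\Big).
\]
The convection $\cT(U)$ is diagonal. It acts as $0$ on $(B,E)$, as $\theta v\cdot D$ on the electronic components and as $\delta v_i\cdot D$ on the ionic components. The bilinear term is
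\[
\cQ(U,U')=(0,\ nv',\ -\theta v\times B',\ 0,\ 0,\ 0).
\]
Finally, $\cF$ collects the remaining terms in the current and the ionic Lorentz force. It is a smooth function of $(\delta,U)\in[0,1]\times\R^{14}$.

\subsection{Linearization at the incident wave}

The profile $U_a=\mathbf u_a(\delta\tau,x,Y,z_1-\omega\tau/\delta)$ solves \eqref{profile} up to an error $\delta\e^KR_a$, with $\|R_a\|_s\le C$. Since $t=\delta\tau\lesssim\delta$, Definition \ref{def:wkb} gives, in $H^{s+1}$,
\begin{equation}\label{pump}
U_a=(e_1\times XV,\,-\delta\p_\tau V,\,V,\,0,\,0,\,0)+O(\delta),\qquad
V=ge^{i(z_1-\omega\tau/\delta)}+\bar ge^{-i(z_1-\omega\tau/\delta)} .
\end{equation}
As $V\cdot e_1=0$, we have $V\cdot D=\delta V\cdot\nabla_Y$. Therefore
\begin{equation}\label{smallconv}
\text{the coefficients of $\cT(U_a)$ are $O(\delta)$ in $H^s$.}
\end{equation}

Let $U=U_a+\e^KW$. From now on $(B,E,v,n,v_i,m)$ denote the components of the perturbation. The linearized terms of order zero are $\cB_aW=\cQ(U_a,W)+\cQ(W,U_a)-\cT(W)U_a$. By \eqref{pump} and the identity $v\times(e_1\times XV)+v_1XV=(v\cdot XV)e_1$, we have $\|\cB_a-\cB\|_s\lesssim\delta$, where $\cB$ is the matrix defined by
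\begin{equation}\label{B}
\cB W=\big(0,\ nV,\ -\theta(v\cdot XV)e_1-\theta V\times B,\ 0,\ 0,\ 0\big).
\end{equation}
In terms of the linearized operator
\[
\cL=\p_\tau+\frac1\delta\cA-\cB,
\]
the problem for $W$ reads
\begin{equation}\label{eqW}
\cL W+\cT(U)W=F,\qquad W(0)=\cos(z_2)\,\phi\vec f,
\end{equation}
with
\[
F=(\cB_a-\cB)W+\e^K\cQ(W,W)+\delta\e^{-K}\big(\cF(U)-\cF(U_a)\big)-\delta R_a .
\]

\section{Eigenmodes and resonances}\label{sec:char}

\subsection{The leading operator}

We expand $\cA=\cA_0+\delta\cA_1+\delta^2\cA_2$, where
\begin{align*}
\cA_0W&=\big(e_1\times XE,\ -e_1\times XB-v,\ E+\theta Xn\,e_1,\ \theta Xv_1,\ 0,\ 0\big),\\
\cA_1W&=\big(\nabla_Y\times E,\ -\nabla_Y\times B+\theta^{-1}v_i,\ \theta\nabla_Yn,\ \theta\nabla_Y\cdot v,\ \alpha Xm\,e_1-\theta^{-1}E,\ \alpha X(v_i\cdot e_1)\big),
\end{align*}
and $\cA_2$ is of order one, with constant coefficients that are bounded in $\delta$.

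On the Fourier mode $e^{ij\cdot z}$, $j\in\Z^2$, the operator $X$ acts as $i\xi(j)$, where $\xi(j)=kj_1+\xi_0j_2$. We write $\cA_0(\xi)$ for the skew-Hermitian matrix obtained from $\cA_0$ by setting $X=i\xi$. We also write $\lambda_1,\lambda_2$ for the multipliers with symbols $\lambda_1(\xi(j)),\lambda_2(\xi(j))$.

A vector is \emph{transverse} if its only non-zero components are among $B_\perp,E_\perp,v_\perp$, and \emph{longitudinal} if they are among $E_1,v_1,n$. Let $P$ be the orthogonal projector onto $\ker\cA_0$. We say that $W$ is \emph{fast} if $PW=0$.

\begin{lem}\label{lem:structure}
\ 
\begin{enumerate}
\item $W$ is fast if and only if $B=e_1\times Xv$, $n=-\theta XE_1$, $v_i=0$ and $m=0$. Fast vectors are thus determined by $(E,v)$, and in these coordinates $\cA_0$ acts by
\begin{equation}\label{fast}
(E_\perp,v_\perp)\mapsto(-\lambda_1^2v_\perp,\,E_\perp),\qquad (E_1,v_1)\mapsto(-v_1,\,\lambda_2^2E_1).
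\end{equation}
The non-zero eigenvalues of $\cA_0(\xi)$ are $\pm i\lambda_1(\xi)$, with transverse eigenvectors, and $\pm i\lambda_2(\xi)$, with longitudinal eigenvectors.
\item For every $W$, we have $\|P\cB W\|_0\le C\|B_1\|_0$. If $W$ is fast, then
\begin{equation}\label{Bfast}
\cB W=\big(0,\ -\theta V\,XE_1,\ -\theta X(V\cdot v_\perp)\,e_1,\ 0,\ 0,\ 0\big).
\end{equation}
\item If $W$ is transverse, then $\cA_1W$ has no transverse component. If $W$ is longitudinal, then $\cA_1W$ has no longitudinal component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\xi$. The range of $\cA_0(\xi)$ lies in the subspace defined by the four relations. On this subspace $\cA_0(\xi)$ is given by \eqref{fast}, so it is invertible there. The subspace therefore equals the range, which is the orthogonal complement of the kernel.

(2) If $B_1=0$, then $V\times B$ is parallel to $e_1$. In that case $\cB W$ has $E\perp e_1$, $v\parallel e_1$ and no other component, so it is fast by (1). This gives the bound. If $W$ is fast, then $V\times B=(V\cdot Xv_\perp)e_1$, and \eqref{Bfast} follows from \eqref{B}.

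(3) This is read on the formula for $\cA_1$, since $\nabla_Y\times$ sends $e_1^\perp$ to the direction of $e_1$.
\end{proof}

Functions of $\cA$ are close to functions of $\cA_0$, at the cost of one derivative. No spectral gap or smoothness of eigenprojectors is needed for this.

\begin{lem}\label{lem:lip}
If $f:\R\to\R$ is bounded and Lipschitz, then
\[
\|f(i\cA)W-f(i\cA_0)W\|_0\le C\delta\|W\|_1 .
\]
\end{lem}

\begin{proof}
Let $H,H'$ be Hermitian matrices with orthonormal eigenbases $(h_p)$, $(h'_q)$ and eigenvalues $(\mu_p)$, $(\mu'_q)$. Then
\[
\big\langle(f(H)-f(H'))h_p,h'_q\big\rangle=\big(f(\mu_p)-f(\mu'_q)\big)\langle h_p,h'_q\rangle .
\]
Summing the squared moduli gives the classical bound $|f(H)-f(H')|\le\mathrm{Lip}(f)\,|H-H'|$ in Hilbert-Schmidt norm. At the frequency $\zeta\in\R^3\times\Z^2$, the symbols of $i\cA$ and $i\cA_0$ differ by at most $C\delta(1+|\zeta|)$. Plancherel's theorem concludes the proof.
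\end{proof}

\subsection{The Raman resonance}

We set $\omega_1=\lambda_1(\xi_0-k)$ and $\omega_2=\lambda_2(\xi_0)$, so that $\omega=\omega_1+\omega_2$.

\begin{lem}\label{lem:res}
\ 
\begin{enumerate}
\item If $|\Phi(\xi)|\le1$, then $\sigma(\xi)\le\sigma(\xi_0)+C|\Phi(\xi)|$.
\item We have $\lambda_1(\xi_0+k)\neq\omega\pm\omega_2$, \ $\lambda_1(\xi_0-k)\ne\omega+\omega_2$, \ and \ $\lambda_2(\xi_0-2k)\neq\omega+\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a zero of $\Phi$,
\[
\sigma(\xi)^2=\frac{\theta^2}4\cdot\frac{\xi^2}{\lambda_2(\xi)}\cdot\frac1{\omega-\lambda_2(\xi)} .
\]
Both variable factors are positive and increase with $|\xi|$, so $\sigma$ is larger at $\xi_0$ than at the other zero. The zeros being simple, on the compact set $\{|\Phi|\le1\}$ the distance to them is at most $C|\Phi|$. Finally, $\sigma$ is locally Lipschitz.

(2) Since $k\xi_0>0$, we have $\lambda_1(\xi_0+k)>\omega>\omega-\omega_2$. Next, $\lambda_1(\xi_0-k)=\omega-\omega_2$, and $\lambda_2(\xi_0-2k)\le\lambda_1(\xi_0-2k)\le\omega_1+|k|<\omega_1+\omega$. Suppose finally that $\lambda_1(\xi_0+k)=\omega+\omega_2$. Subtracting and adding the squares of the two identities $\lambda_1(\xi_0\pm k)=\omega\pm\omega_2$, we find $k\xi_0=\omega\omega_2$ and $\xi_0^2=\omega_2^2$. Then $|k|=\omega$, which is false.
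\end{proof}

\section{A rough Sobolev bound}\label{sec:rough}

By \eqref{B}, we have $|\cB W|\le3\omega\|g\|_{L^\infty}|W|$ pointwise. We let
\begin{equation}\label{Gamma}
\Gamma=3\omega\|g\|_{L^\infty}+\gamma .
\end{equation}
Note that $\Gamma T$ depends only on $K,K',k,\theta$, and in particular not on $s$.

\begin{prop}\label{prop:rough}
Let $W\in C^0([0,\tau_*];H^s)$ solve \eqref{eqW}, with $\|W\|_4\lesssim e^{\gamma\tau}$. Then
\[
\|\cL W\|_1\lesssim\rho e^{\gamma\tau},\qquad \|W\|_s\lesssim e^{\Gamma\tau}.
\]
\end{prop}

\begin{proof}
We have $\e^K\|W\|_4\lesssim\rho$. Let $\mathbf t$ denote the coefficients of $\cT(U)$. By \eqref{smallconv} and \eqref{moser}, for $l=4$ and for $l=s$,
\[
\|\mathbf t\|_l\lesssim\delta+\e^K\|W\|_l,\qquad \|F\|_l\lesssim\rho\|W\|_l+\delta .
\]
With $l=4$, this gives the bound on $\cL W=F-\cT(U)W$.

We now perform the $H^s$ energy estimate, which is justified by the usual regularization. The operator $\cA$ is skew-adjoint and commutes with derivatives, so it does not contribute. Since $\cT(U)$ is a real diagonal vector field, an integration by parts and \eqref{moser} bound its contribution by
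\[
C\big(\|\mathbf t\|_4\|W\|_s+\|\mathbf t\|_s\|W\|_4\big)\|W\|_s\lesssim\rho\|W\|_s^2 .
\]
The contribution of $\cB$ is at most $3\omega\|g\|_{L^\infty}\|W\|_s^2+C\|W\|_{s-1}\|W\|_s$, and by interpolation
\[
C\|W\|_{s-1}\|W\|_s\le\frac\gamma2\|W\|_s^2+C'\|W\|_0^2 .
\]
Hence, for small $\e$,
\[
\frac12\frac d{d\tau}\|W\|_s^2\le\Gamma\|W\|_s^2+C\big(1+\|W\|_0^2\big).
\]
As $\|W\|_0\lesssim e^{\gamma\tau}$ and $\gamma<\Gamma$, Gronwall's lemma gives the second bound.
\end{proof}

\section{The amplified wave}\label{sec:wave}

For $\xi=\xi_0+j_1k$ with $j_1\in\Z$, and for $\nu\in\R$, we set
\[
\Theta_{\xi,\nu}=\exp i\big(j_1z_1+z_2-\nu\tau/\delta\big).
\]
If $Z$ depends on $(\tau,x,Y)$ only, then
\begin{equation}\label{osc}
\Big(\p_\tau+\frac1\delta\cA_0\Big)(Z\Theta_{\xi,\nu})=\Big(\p_\tau Z+\frac1\delta(\cA_0(\xi)-i\nu)Z\Big)\Theta_{\xi,\nu}.
\end{equation}
For $q\in\C^3$ with $q\cdot e_1=0$, define longitudinal vectors $Z_\pm$ and a transverse vector $Z(q)$ by
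\[
Z_\pm:\ (E_1,v_1,n)=(1,\,\mp i\omega_2,\,-i\theta\xi_0),\qquad
Z(q):\ (B,E,v)=\big(i(\xi_0-k)e_1\times q,\,-i\omega_1q,\,q\big).
\]
We have $|Z_\pm|^2=2\omega_2^2$ and $|Z(q)|^2=2\omega_1^2|q|^2$. Since $\xi_0\ne0$ and $\xi_0\ne k$, the two dispersion relations take different values at each of the frequencies $\xi_0$ and $\xi_0-k$. By Lemma \ref{lem:structure}(1), it follows that
\begin{equation}\label{kernels}
\ker\big(\cA_0(\xi_0)\mp i\omega_2\big)=\C Z_\pm,\qquad \ker\big(\cA_0(\xi_0-k)+i\omega_1\big)=\{Z(q):q\cdot e_1=0\}.
\end{equation}

The leading term of the amplified solution is made of two plasma waves and a backscattered light wave:
\begin{equation}\label{W0}
W^0=p\,Z_+\Theta_{\xi_0,\omega_2}-p_0\,Z_-\Theta_{\xi_0,-\omega_2}+Z(q)\,\Theta_{\xi_0-k,-\omega_1},\qquad p_0=\frac{i\phi}{2\omega_2}.
\end{equation}
The amplitudes solve, for each $(x,Y)$, the ordinary differential system
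\begin{equation}\label{ode}
\p_\tau p=\frac{\theta\xi_0}{2\omega_2}\,g\cdot q,\qquad \p_\tau q=\frac{\theta\xi_0}{2\omega_1}\,p\,\bar g,\qquad (p,q)_{|\tau=0}=(p_0,0).
\end{equation}
Explicitly, with $\mu(x,Y)=\sigma(\xi_0)|g(x,Y)|\le\gamma$,
\begin{equation}\label{pq}
p=p_0\cosh(\mu\tau),\qquad q=\frac{\theta\xi_0}{2\omega_1}\,p_0\,\bar g\,\frac{\sinh(\mu\tau)}\mu .
\end{equation}
In particular $|W^0|\le Ce^{\gamma\tau}$. At $\tau=0$ we have $W^0=e^{iz_2}\phi\vec f$, whose real part is the datum in \eqref{eqW}.

\begin{prop}\label{prop:wave}
There is a real function $W_{app}$ such that
\[
\|W_{app}\|_s\lesssim e^{\gamma\tau},\qquad \|W_{app}-\re W^0\|_s\lesssim\delta e^{\gamma\tau},\qquad \|\cL W_{app}\|_1\lesssim\delta e^{\gamma\tau}.
\]
\end{prop}

\begin{proof}
The functions $\cosh(\mu\tau)$ and $\sinh(\mu\tau)/\mu$ are power series in $\mu^2$. By termwise differentiation, each of their derivatives with respect to $\mu^2$ is bounded by a power of $1+\tau$ times $e^{\mu\tau}$. Since $g\in W^{s+1,\infty}$, the amplitudes $p,q$ and their time derivatives are $O(e^{\gamma\tau})$ in $H^{s+1}$.

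By \eqref{osc} and \eqref{kernels}, we have $\cL W^0=R+\delta\cA_2W^0$, where
\[
R=\p_\tau p\,Z_+\Theta_{\xi_0,\omega_2}+Z(\p_\tau q)\,\Theta_{\xi_0-k,-\omega_1}+\cA_1W^0-\cB W^0
\]
is a finite sum $\sum R_{\xi,\nu}\Theta_{\xi,\nu}$. We claim that each $R_{\xi,\nu}$ is orthogonal to $\ker(\cA_0(\xi)-i\nu)$.

The three terms in $\cA_1W^0$ have this property by Lemma \ref{lem:structure}(3) and \eqref{kernels}. Since $W^0$ is fast, $\cB W^0$ is given by \eqref{Bfast}. Multiplication by $V$ shifts $(\xi,\nu)$ by $\pm(k,\omega)$, so there are six terms. Three of them are transverse and have phases
\[
(\xi_0+k,\ \omega+\omega_2),\qquad(\xi_0+k,\ \omega-\omega_2),\qquad(\xi_0-k,\ -\omega-\omega_2).
\]
A fourth is longitudinal and has phase $(\xi_0-2k,-\omega-\omega_1)$. These four terms are orthogonal to the corresponding kernels, by Lemmas \ref{lem:structure}(1) and \ref{lem:res}(2).

The fifth term has phase $(\xi_0,\omega_2)$ and a single component $v_1=-i\theta\xi_0\,g\cdot q$. Its Hermitian product with $Z_+$ is $\theta\xi_0\omega_2\,g\cdot q$. By \eqref{ode}, this equals $|Z_+|^2\p_\tau p$. The sixth term has phase $(\xi_0-k,-\omega_1)$ and a single component $E=-i\theta\xi_0\,p\bar g$. Its Hermitian product with $Z(q')$ is $\theta\xi_0\omega_1\,p\,\bar g\cdot\overline{q'}$. By \eqref{ode}, this equals $2\omega_1^2\,\p_\tau q\cdot\overline{q'}$, which is the product of $Z(\p_\tau q)$ with $Z(q')$. The claim is proved.

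The matrices $\cA_0(\xi)-i\nu$ are skew-Hermitian and independent of $\e$. We can therefore solve $(\cA_0(\xi)-i\nu)Z_{\xi,\nu}=-R_{\xi,\nu}$, with $Z_{\xi,\nu}$ and $\p_\tau Z_{\xi,\nu}$ of size $O(e^{\gamma\tau})$ in $H^s$. Let $W^1=\sum Z_{\xi,\nu}\Theta_{\xi,\nu}$. By \eqref{osc},
\[
\cL(W^0+\delta W^1)=\delta\Big(\cA_2W^0+\sum\p_\tau Z_{\xi,\nu}\Theta_{\xi,\nu}+(\cA_1+\delta\cA_2-\cB)W^1\Big).
\]
As $\cL$ has real coefficients, $W_{app}=\re(W^0+\delta W^1)$ has the required properties.
\end{proof}

\section{The wave action and the optimal rate}\label{sec:action}

The next statement is linear. It says that a function which is bounded at the rate $\gamma$ in $H^2$, and which has a small datum and a small source, is in fact small at the rate $\gamma$ in $L^2$.

\begin{prop}\label{prop:action}
Let $w\in C^0([0,\tau_*];H^2)\cap C^1([0,\tau_*];H^1)$ be real, with
\[
\|w(0)\|_1\lesssim\rho,\qquad \|w\|_2\lesssim e^{\gamma\tau},\qquad\|\cL w\|_1\lesssim\rho e^{\gamma\tau}.
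\]
Then $\|w\|_0\lesssim\rho^{1/4}e^{\gamma\tau}$.
\end{prop}

\begin{proof}
We set $h=\cB w+\cL w$, so that
\begin{equation}\label{eqw}
\p_\tau w+\frac1\delta\cA w=h,\qquad \|h\|_1\lesssim e^{\gamma\tau}.
\end{equation}

\emph{Step 1: the kernel component is small.} Let $B,v$ be components of $w$, and let $h_B,h_v$ be the corresponding components of $h$. By definition of $\cA$,
\[
\p_\tau(B-D\times v)=h_B-D\times h_v .
\]
Since $\cB w$ has no magnetic component, $\|h_B\|_0\lesssim\rho e^{\gamma\tau}$. The first component of $D\times$ involves only $\delta\nabla_Y$. Taking first components and integrating in time, we thus find $\|B_1\|_0\lesssim\rho e^{\gamma\tau}$. Lemma \ref{lem:structure}(2) then gives $\|Ph\|_0\lesssim\rho e^{\gamma\tau}$.

Let $\chi(r)=\max(0,1-|r|)$. The non-zero eigenvalues of $i\cA_0$ have modulus at least $1$, so $\chi(i\cA_0)=P$. The operator $\chi(i\cA)$ commutes with the skew-adjoint operator $\cA$. By \eqref{eqw} and Lemma \ref{lem:lip},
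\[
\|\chi(i\cA)w(\tau)\|_0\le\|w(0)\|_0+\int_0^\tau\big(\|Ph\|_0+C\delta\|h\|_1\big)\,d\tau'\lesssim\rho e^{\gamma\tau}.
\]
Using Lemma \ref{lem:lip} once more, we obtain
\begin{equation}\label{slow}
\|Pw\|_0\lesssim\rho e^{\gamma\tau}.
\end{equation}

\emph{Step 2: the wave action.} In the rest of the proof, $E$ and $v$ denote the components of the fast part $\tilde w=w-Pw$, which is real. We introduce the complex amplitudes
\[
b=v_\perp-i\lambda_1^{-1}E_\perp,\qquad c=E_1+i\lambda_2^{-1}v_1 .
\]
By \eqref{eqw}, we have $\|\delta\p_\tau\tilde w+\cA_0\tilde w\|_1\lesssim\delta e^{\gamma\tau}$. In view of \eqref{fast}, this implies
\begin{equation}\label{bc}
\|\delta\p_\tau b+i\lambda_1b\|_1+\|\delta\p_\tau c+i\lambda_2c\|_1\lesssim\delta e^{\gamma\tau}.
\end{equation}

Let $f(r)=\min(|r|,|r|^{-1})$, with $f(0)=0$. This function is bounded and Lipschitz. We define
\[
\cE=\big(f(i\cA)w,w\big),\qquad \cE_0=\big(f(i\cA_0)w,w\big).
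\]
By Lemma \ref{lem:lip}, $\cE-\cE_0=O(\delta e^{2\gamma\tau})$. The operator $f(i\cA_0)$ vanishes on $\ker\cA_0$. It acts as $\lambda_1^{-1}$ on the transverse part of $\tilde w$ and as $\lambda_2^{-1}$ on the longitudinal part. With the relations in Lemma \ref{lem:structure}(1), this gives
\begin{equation}\label{E0}
\cE_0=\|\lambda_1^{1/2}b\|_0^2+\|\lambda_2^{1/2}c\|_0^2,
\qquad
\|\tilde w\|_0^2\le\cE_0^{1/2}\,\|\lambda_1^{1/2}\tilde w\|_0\le C\cE_0^{1/2}\|w\|_1 .
\end{equation}

Since $f(i\cA)$ is self-adjoint and commutes with $\cA$, the singular term in \eqref{eqw} does not contribute to the derivative of $\cE$. By Lemma \ref{lem:lip} and \eqref{slow},
\[
\frac12\cE'=\re\big(h,f(i\cA)w\big)=\big(\cB\tilde w,f(i\cA_0)\tilde w\big)+O(\rho e^{2\gamma\tau}).
\]
We insert \eqref{Bfast} and integrate by parts in $X$:
\[
\big(\cB\tilde w,f(i\cA_0)\tilde w\big)=\theta\int V\cdot\Big(v_\perp\,X\lambda_2^{-1}v_1-(\lambda_1^{-1}E_\perp)\,XE_1\Big).
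\]
The expression in parentheses is $\im(b\,Xc)$. Hence
\begin{equation}\label{key}
\frac12\cE'=\theta\im\int(V\cdot b)\,Xc+O(\rho e^{2\gamma\tau}).
\end{equation}
No product of $b$ with $\bar c$ appears in \eqref{key}. This is the cancellation announced in Section \ref{sec:overview}.

\emph{Step 3: non-resonant frequencies.} Let $b_j,c_j\in L^2(\R^3)$ be the Fourier coefficients of $b,c$ in $z$. Set $j^\pm=(\pm1,0)-j$, $g^+=\bar g$ and $g^-=g$. Then
\[
\int(V\cdot b)\,Xc=\sum_{\pm}\sum_{j\in\Z^2}I_j^\pm,\qquad
I_j^\pm=i\xi(j)\,e^{\pm i\omega\tau/\delta}\int_{\R^3}(g^\pm\cdot b_{j^\pm})\,c_j\,dx\,dY .
\]
Define $\Phi_j^\pm=\lambda_1(\xi(j)\mp k)+\lambda_2(\xi(j))\mp\omega$. Thus $\Phi_j^+=\Phi(\xi(j))$ and $\Phi_j^-\ge2$. By \eqref{bc} and the Cauchy-Schwarz inequality,
\[
\sum_{\pm,j}|I_j^\pm|\lesssim e^{2\gamma\tau},\qquad
\sum_{\pm,j}\big|\delta\p_\tau I_j^\pm+i\Phi_j^\pm I_j^\pm\big|\lesssim\delta e^{2\gamma\tau}.
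\]
Denote by $\sum^*$ the sum over the pairs $(\pm,j)$ with $|\Phi_j^\pm|>\sqrt\delta$, and let $\cN=\sum^*i\delta I_j^\pm/\Phi_j^\pm$. Then
\begin{equation}\label{N}
\cN=O\big(\sqrt\delta\,e^{2\gamma\tau}\big),\qquad \cN'={\sum}^*I_j^\pm+O\big(\sqrt\delta\,e^{2\gamma\tau}\big).
\end{equation}

\emph{Step 4: resonant frequencies.} The remaining terms are the $I_j^+$ with $|\Phi(\xi(j))|\le\sqrt\delta$. For these, the definition \eqref{Phi} of $\sigma$ gives
\[
\begin{aligned}
\theta|I_j^+|&\le\theta|\xi(j)|\,\|g\|_{L^\infty}\|b_{j^+}\|_{L^2}\|c_j\|_{L^2}\\
&\le\sigma(\xi(j))\,\|g\|_{L^\infty}\Big(\lambda_1(\xi(j^+))\|b_{j^+}\|_{L^2}^2+\lambda_2(\xi(j))\|c_j\|_{L^2}^2\Big).
\end{aligned}
\]
By Lemma \ref{lem:res}(1) and \eqref{E0}, the sum of these quantities is at most $(\gamma+C\sqrt\delta)\cE_0$.

Let $\tilde\cE=\cE-2\theta\im\cN$. Since $\sqrt\delta\le\rho$, we have $\tilde\cE=\cE_0+O(\rho e^{2\gamma\tau})$. From \eqref{key}, \eqref{N} and the last bound, we deduce
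\[
\tilde\cE'\le2\gamma\tilde\cE+O(\rho e^{2\gamma\tau}),\qquad\tilde\cE(0)=O(\rho).
\]
Integrating, we find $\cE_0\lesssim\rho e^{2\gamma\tau}$. Then \eqref{E0} gives $\|\tilde w\|_0\lesssim\rho^{1/4}e^{\gamma\tau}$, which together with \eqref{slow} proves the proposition.
\end{proof}

\section{End of the proof}\label{sec:end}

We prove Theorem \ref{th} with any integer
\begin{equation}\label{s0}
s_0>8+\frac{32\,\Gamma T}\kappa .
\end{equation}

\subsection{Existence up to the amplification time}

For fixed $\e$, let $U$ be the maximal $H^s$ solution to \eqref{profile} issued from $U_a(0)+\e^K\cos(z_2)\phi\vec f$. We write
\[
U=U_a+\e^KW,\qquad W=W_{app}+w .
\]
By Proposition \ref{prop:wave}, $\|w(0)\|_s\lesssim\delta$. Let $\tau_*\le T|\ln\e|$ be such that $U$ is defined on $[0,\tau_*]$ and
\begin{equation}\label{boot}
\|w(\tau)\|_4\le e^{\gamma\tau},\qquad0\le\tau\le\tau_* .
\end{equation}
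Then $\|W\|_4\lesssim e^{\gamma\tau}$, and Propositions \ref{prop:rough} and \ref{prop:wave} give
\[
\|\cL w\|_1\lesssim\rho e^{\gamma\tau},\qquad\|w\|_s\lesssim e^{\Gamma\tau}\le\e^{-\Gamma T}e^{\gamma\tau}.
\]
Proposition \ref{prop:action} therefore applies. By interpolation,
\[
\|w\|_4\le C\|w\|_0^{1-4/s}\|w\|_s^{4/s}\lesssim\e^{\frac\kappa4-\frac{\kappa+4\Gamma T}s}\,e^{\gamma\tau}.
\]
By \eqref{s0}, the exponent of $\e$ is strictly larger than $\kappa/8$. Thus, for $\e$ small independently of $\tau_*$,
\begin{equation}\label{final}
\|w(\tau)\|_4\le\e^{\kappa/8}e^{\gamma\tau},\qquad0\le\tau\le\tau_* .
\end{equation}
This improves strictly on \eqref{boot}, and \eqref{boot} bounds the $W^{1,\infty}$ norm of $U$. By continuity and the continuation criterion, $U$ is defined on all of $[0,T|\ln\e|]$ and satisfies \eqref{final} there.

The function $u$ given by \eqref{trace} solves (EM)--\eqref{datum} on $[0,T(\e)]$. Since $H^2(\T^2)$ embeds in $C^0(\T^2)$, it belongs to $C^0([0,T(\e)];H^{s-2}(\R^3))$. Uniqueness and the persistence of higher regularity follow from the local theory recalled in Section \ref{sec:conv}.

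\subsection{The deviation}

By \eqref{final} and Proposition \ref{prop:wave},
\[
\|W-\re W^0\|_{L^\infty}\le C\e^{\kappa/8}e^{\gamma\tau}.
\]
As $|W^0|\le Ce^{\gamma\tau}$, this proves the upper bound in Theorem \ref{th}. Moreover, by \eqref{W0} and \eqref{pq}, the first component of the electronic velocity of $u-u_a$ is equal to
\begin{equation}\label{asymp}
\frac{\e^K}2\,\phi(x,Y)\Big(\cosh\big(\mu(x,Y)\tau\big)\cos\frac{\xi_0x-\omega_2t}\e+\cos\frac{\xi_0x+\omega_2t}\e\Big),\qquad Y=\frac y\delta,\quad\tau=\frac t\delta,
\end{equation}
up to an error bounded by $C\e^{K+\kappa/8}e^{\gamma\tau}$.

Take $t=T(\e)$, so that $\e^Ke^{\gamma\tau}=\e^{K'}$, and $y=\delta Y_0$. Choose $x$ with $|x-x_0|\le2\pi\e/|\xi_0|$ at which the first cosine in \eqref{asymp} equals $1$. Since $\mu$ is Lipschitz and $\mu(x_0,Y_0)=\gamma$, we have $\mu(x,Y_0)\tau=\gamma\tau+o(1)$. As $K>K'$, we conclude that
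\[
\|(u-u_a)(T(\e))\|_{L^\infty}\ge\Big(\frac{\phi(x_0,Y_0)}4+o(1)\Big)\e^{K'}\ge\e^{K'}
\]
for $\e$ small enough. Theorem \ref{th} is proved. \qed

\begin{thebibliography}{99}

\bibitem{DLT} E. Dumas, Y. Lu and B. Texier, \emph{Space-time resonances and high-frequency Raman instabilities in the two-fluid Euler-Maxwell system}, arXiv preprint, February 2021.

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{GS} Y. Guo and W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995), 861--894.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers-Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015), 3407--3412.

\bibitem{JMR1} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 51--113.

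\bibitem{JMR2} J.-L. Joly, G. M\'etivier and J. Rauch, \emph{Transparent nonlinear geometric optics and Maxwell-Bloch equations}, J. Differential Equations 166 (2000), 175--250.

\bibitem{Kr} W. L. Kruer, \emph{The physics of laser plasma interactions}, Addison-Wesley, 1988.

\bibitem{LPS} F. Linares, G. Ponce and J.-C. Saut, \emph{On a degenerate Zakharov system}, Bull. Braz. Math. Soc. 36 (2005), 1--23.

\bibitem{LT} Y. Lu and B. Texier, \emph{A stability criterion for high-frequency oscillations}, M\'em. Soc. Math. Fr. 142 (2015); arXiv:1307.4196.

\bibitem{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{MR} J. M. Manley and H. E. Rowe, \emph{Some general properties of nonlinear elements. Part I: General energy relations}, Proc. IRE 44 (1956), 904--913.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

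\bibitem{T1} B. Texier, \emph{WKB asymptotics for the Euler-Maxwell equations}, Asymptot. Anal. 42 (2005), 211--250.

\bibitem{T2} B. Texier, \emph{Derivation of the Zakharov equations}, Arch. Ration. Mech. Anal. 184 (2007), 121--183; arXiv:math/0603092.

\end{thebibliography}

\end{document}
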